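\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\half}{\tfrac12}

\title{Pareto smoothing and threshold selection in importance sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pareto smoothed importance sampling (PSIS) replaces the largest of $n$ importance ratios by quantiles of a fitted generalized Pareto distribution. We determine the rate of convergence and the limit distribution of the algorithm as it is used in practice, with estimated parameters and capped weights. For ratios with tail index $\xi\in(0,1)$ and second order parameter $\rho$, the default threshold produces a systematic error of order $n^{-(1-\xi-\rho)/2+o(1)}$, with an explicit constant. When $|\rho|<\min(\xi,1-\xi)$, PSIS is therefore polynomially slower than ordinary importance sampling, and its error bars have coverage tending to zero, even if the ratios have finite variance and the diagnostic gives no warning. This happens for Gaussian targets and proposals, and for leave-one-out cross-validation in the normal linear model. When the systematic error is negligible and $\xi>1/2$, the limit distribution is not normal. For the normalizing constant we then give a data-driven threshold which attains the optimal adaptive rate over the Hall class, and prove a matching lower bound.
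\end{abstract}

\maketitle

\section{Introduction}

Heavy tails are a recurring obstacle in importance sampling. Let $\theta_1,\dots,\theta_n$ be independent draws from a proposal density $q$, let $\pi$ be a possibly unnormalized target density, and let $X_j=\pi(\theta_j)/q(\theta_j)>0$ be the importance ratios. The quantities of interest are
\[
\mu(h)=\E[X_1h(\theta_1)],\qquad \mu=\mu(1),\qquad I(h)=\mu(h)/\mu .
\]
In many applications the distribution function $F$ of the ratios is of Pareto type,
\begin{equation}\label{pareto}
\overline F(x)=1-F(x)=x^{-1/\xi}\ell(x),\qquad 0<\xi<1,
\end{equation}
with $\ell$ slowly varying; see \cite{Peruggia} and \cite{Koopman}. Up to slowly varying factors, the sample mean then has an error of order $n^{-1/2}$ for $\xi\le1/2$, and of order $n^{-(1-\xi)}$ for $\xi>1/2$.

The usual remedy is to modify the largest ratios. Truncation was studied by \cite{Ionides}, and adaptive winsorization by \cite{Orenstein}. The method that has become standard is the Pareto smoothed importance sampling (PSIS) of \cite{PSIS}. It fits a generalized Pareto distribution (GPD) to the
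\begin{equation}\label{default}
k=\lfloor\min(n/5,\,3\sqrt n)\rfloor
\end{equation}
largest ratios and replaces them by quantiles of the fit. It underlies the common software for Bayesian cross-validation \citep{VGG,VB}, and it is used to check variational approximations \citep{Yao}.

The rate of convergence and the limit distribution of PSIS have remained open. \cite{PSIS} prove consistency and finite variance for an idealized version in which the GPD parameters are held fixed. From calculations with truncated Pareto variables and from experiments, they argue that the error scales as $n^{-1/2}$ for $\xi<1/2$, and as $n^{-(1-\xi)}$ with a normal limit for $\xi>1/2$. Recently, \cite{YT} proved consistency of a related estimator which uses the same threshold. In extreme value statistics, estimators of a mean with an extrapolated tail were analyzed by \cite{Peng}, \cite{Johansson} and \cite{Brahimi}. These estimators differ from PSIS, and their limit theorems require a threshold high enough to keep the extrapolation bias under control. The rule \eqref{default} gives no such guarantee.

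In this paper we determine both the rate and the limit for the actual algorithm, under a second order condition on $F$. With the threshold \eqref{default} and second order parameter $\rho\le0$, the error in estimating $\mu$ is of order $n^{-\alpha+o(1)}$, where
\begin{equation}\label{exponent}
\alpha=\min\Big\{\frac12,\;1-\xi,\;\frac{1-\xi-\rho}{2}\Big\}.
\end{equation}
The third term is absent for ordinary importance sampling. It is the smallest of the three in the most familiar Gaussian models, where $\rho=0$.

Section 2 specifies the estimator. In Section 3 we derive an expansion of its error for an arbitrary intermediate sequence $k$, and draw the consequences for \eqref{default}. Section 4 treats two Gaussian examples. In Section 5 we ask how well $\mu$ can be estimated from the ratios by any method when $\xi>1/2$, and show that a data-driven threshold attains the best possible rate. Section 6 concludes, and the proofs are collected in Section 7.

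\section{The Pareto smoothed estimator}

\subsection{Definition}
Write $X_{(1)}\ge\dots\ge X_{(n)}$ for the ordered ratios, and $h_i$ for the value of $h$ at the draw which produced $X_{(i)}$. The threshold and the relative excesses are
\[
u=X_{(k+1)},\qquad Y_i=X_{(i)}/u-1,\quad i=1,\dots,k.
\]
The GPD is fitted by the scale equivariant method of \cite{ZS}. In terms of the ratio $\tau$ of shape to scale, the profile log-likelihood per observation is
\[
L(\tau)=\log\frac{\tau}{K(\tau)}-K(\tau)-1,\qquad K(\tau)=\frac1k\sum_{i=1}^k\log(1+\tau Y_i),
\]
extended to $\tau=0$ by continuity. Let $Y^*$ be the lower quartile of the $Y_i$, and $m=m_0+\lfloor\sqrt k\rfloor$ for a fixed integer $m_0\ge 0$. Then
\begin{equation}\label{grid}
\hat\tau=\frac{\sum_{j=1}^m\tau_je^{kL(\tau_j)}}{\sum_{j=1}^me^{kL(\tau_j)}},\qquad
\tau_j=-\frac1{Y_1}+\frac1{3Y^*}\Big(\sqrt{\frac m{j-1/2}}-1\Big).
\end{equation}
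With the shrinkage of the shape used in PSIS, the fitted parameters are
\[
\hat\sigma=\frac{K(\hat\tau)}{\hat\tau},\qquad \hat\xi=\frac{kK(\hat\tau)+5}{k+10}.
\]
The smoothed weights are $W_i=X_{(i)}$ for $i>k$, and for $i\le k$
\begin{equation}\label{weights}
W_i=\min\{\widetilde W_i,X_{(1)}\},\qquad
\widetilde W_i=u\Big(1+\frac{\hat\sigma}{\hat\xi}\Big[\Big(\frac k{i-1/2}\Big)^{\hat\xi}-1\Big]\Big).
\end{equation}
The smoothed and the ordinary estimators of $\mu(h)$ are
\[
\hat\mu_n(h)=\frac1n\sum_{i=1}^nW_ih_i,\qquad \bar\mu_n(h)=\frac1n\sum_{i=1}^nX_{(i)}h_i,
\]
and $I(h)$ is estimated by $\hat I_n(h)=\hat\mu_n(h)/\hat\mu_n(1)$ and $\bar I_n(h)=\bar\mu_n(h)/\bar\mu_n(1)$, respectively. For large $n$, PSIS issues a warning if $\hat\xi>0.7$. Otherwise it reports the standard error $\hat s_n$ given by
\[
\hat s_n^2=\sum_{i=1}^nW_i^2\big(h_i-\hat I_n(h)\big)^2\Big/\Big(\sum_{i=1}^nW_i\Big)^2 .
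\]

\subsection{An exponential representation}
Let $U(t)=F^{-1}(1-1/t)$ and $V(s)=\log U(e^s)$. Throughout, $E,E_1,E_2,\dots$ are independent standard exponential variables. By the representation of \cite{Renyi} we may write
\begin{equation}\label{renyi}
X_{(i)}=\exp V(\mathcal E_i),\qquad \mathcal E_i=\sum_{j=i}^n\frac{E_j}{j}.
\end{equation}
In particular, $S=\mathcal E_{k+1}$ is independent of $(\mathcal E_i-S)_{i\le k}$, which is an ordered standard exponential sample of size $k$. Given $S=s$, the $1+Y_i$ are therefore the order statistics of $k$ independent copies of $R_s(E)$, where
\[
R_s(x)=\exp\{V(s+x)-V(s)\}.
\]
We also use the standard fact that $e^{-S}=(k/n)(1+O_p(k^{-1/2}))$.

\section{Regularly varying tails}

In this section $k\to\infty$ and $k/n\to0$. We assume that $F$ is continuous, that $V$ is twice continuously differentiable for large arguments, and that
\begin{equation}\label{so}
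V'(s)\to\xi\in(0,1),\qquad A(t):=V''(\log t)\ \text{ is regularly varying with index }\rho\le0 .
\end{equation}
Here $A$ may be ultimately positive or ultimately negative. We also allow $A$ to vanish ultimately, which is the case of an exact Pareto tail. All terms containing $A$ are then zero, and we put $\rho=-\infty$. Condition \eqref{so} implies \eqref{pareto}. It also implies $A(t)\to0$, because $V'(s+1)-V'(s)$ is asymptotically proportional to $A(e^s)$. The function $A$ is the curvature of the theoretical Pareto quantile plot.

We abbreviate
\[
\kappa=1-\rho,\qquad A_n=A(n/k),\qquad \xi_n=V'(\log(n/k)).
\]

\subsection{The fitted parameters}
The following expansions are of the same form as those for maximum likelihood, cf.\ \cite{DFH}. The additional work lies in controlling $L$ on the whole random grid \eqref{grid}.

\begin{proposition}\label{fit}
Under \eqref{so},
\begin{align*}
\hat\tau&=1+(c_\tau+o_p(1))A_n+O_p(k^{-1/2}),& c_\tau&=\frac{(1+\xi)(1+2\xi)}{\xi^2\kappa(\kappa+\xi)},\\
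\hat\xi&=\xi_n+(c_\xi+o_p(1))A_n+O_p(k^{-1/2}),& c_\xi&=\frac1\kappa+\frac{1+2\xi}{\xi\kappa(\kappa+\xi)}.
\end{align*}
Moreover, the fitted and the true mean of the relative exceedances satisfy
\begin{equation}\label{meanfit}
1+\frac{\hat\sigma}{1-\hat\xi}-\E[R_S(E)\mid S]=(\beta+o_p(1))A_n+O_p(k^{-1/2}),
\end{equation}
where
\begin{equation}\label{beta}
\beta=-\frac{2\xi^2(\xi+\rho)}{(1-\xi)^2(1-\rho)\big((1-\rho)^2-\xi^2\big)}.
\end{equation}
\end{proposition}

The constant $\beta$ vanishes only for $\rho=-\xi$, which is the second order parameter of a shifted Pareto distribution.

\subsection{Distribution of the error}
For the integrand we assume that
\begin{equation}\label{hcond}
\begin{gathered}
h\text{ is bounded, and as }x\to\infty\text{ the law of }h(\theta_1)\text{ given }X_1=x\\
\text{converges weakly to the law of a random variable }\eta .
\end{gathered}
\end{equation}
Two scales govern the error,
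\[
a_n=\frac{U(n)}n,\qquad b_n=\frac kn\,U\Big(\frac nk\Big)A\Big(\frac nk\Big).
\]
We also need the value of the Hurwitz zeta function
\begin{equation}\label{zeta}
\zeta(\xi,\half)=\lim_{k\to\infty}\Big(\sum_{i=1}^k(i-\half)^{-\xi}-\frac{k^{1-\xi}}{1-\xi}\Big),
\end{equation}
which is negative by convexity of $x^{-\xi}$, and the random variable
\[
Z=\zeta(\xi,\half)-\sum_{i\ge1}\big((i-\half)^{-\xi}-E^{-\xi}\big)_+ .
\]

\begin{theorem}\label{main}
Assume \eqref{so} and \eqref{hcond}.
\begin{itemize}
\item[(i)] If $\xi<1/2$, then
\[
\hat\mu_n(h)=\bar\mu_n(h)+(\beta\,\E\eta+o_p(1))\,b_n+o_p(n^{-1/2}).
\]
If $\xi=1/2$, the same holds with last term $o_p(n^{-1/2+\epsilon})$, for every $\epsilon>0$.
\item[(ii)] If $\xi>1/2$, then
\[
\hat\mu_n(h)=\mu(h)+(\beta\,\E\eta+o_p(1))\,b_n+a_nZ_n,
\]
where $Z_n$ converges in distribution to
\begin{equation}\label{limit}
Z\,\E\eta+\sum_{i\ge1}\min\big\{(i-\half)^{-\xi},E^{-\xi}\big\}(\eta_i-\E\eta).
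\end{equation}
Here $\eta_1,\eta_2,\dots$ are independent copies of $\eta$, independent of $E$.
\end{itemize}
\end{theorem}

The theorem also covers the self-normalized estimator, since
\begin{equation}\label{sn}
\hat I_n(h)-I(h)=\hat\mu_n\big(h-I(h)\big)/\hat\mu_n(1).
\end{equation}

\begin{remark}
Let $\xi>1/2$, $h=1$ and $b_n=o(a_n)$, as for exact Pareto ratios. The limit of $(\hat\mu_n(1)-\mu)/a_n$ is then $Z$. This variable is bounded above by $\zeta(\xi,\half)<0$ and has an atom of mass $1-e^{-1/2}$ at that point. Thus, even in the most favourable case, the error is not asymptotically normal, and $\mu$ is underestimated with probability tending to one.
\end{remark}

\subsection{The default threshold}
For the choice \eqref{default} we have
\[
|b_n|=n^{-(1-\xi-\rho)/2+o(1)} .
\]
If $|\rho|>\min(\xi,1-\xi)$, this is polynomially smaller than the error of ordinary importance sampling. In the opposite case it dominates, which accounts for the third term in \eqref{exponent}.

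\begin{corollary}\label{cor}
Assume \eqref{default}, \eqref{so} and \eqref{hcond}, with $|\rho|<\min(\xi,1-\xi)$ and $\E\eta\ne I(h)$. Then, in probability,
\[
\frac{\hat\mu_n(1)-\mu}{b_n}\to\beta\ne0,\qquad
\frac{\hat I_n(h)-I(h)}{b_n}\to\frac{\beta\,(\E\eta-I(h))}{\mu}\ne0,
\]
and for some $c>0$,
\[
\frac{\bar I_n(h)-I(h)}{\hat I_n(h)-I(h)}=O_p(n^{-c}).
\]
Furthermore, $\PP(|\hat I_n(h)-I(h)|\le z\hat s_n)\to0$ for every $z>0$. If $\xi<0.7$, the probability of a warning also tends to zero.
\end{corollary}

\section{Two Gaussian examples}

For $\rho=0$ the restriction on $\rho$ in Corollary \ref{cor} holds for every $\xi\in(0,1)$, and
\[
\beta=-\frac{2\xi^3}{(1-\xi)^3(1+\xi)} .
\]
In both examples $k$ is given by \eqref{default}.

\begin{example}[Normal target and proposal]\label{ex1}
Let the target be $N(0,\mathrm{Id})$ and the proposal $N(0,(1-\xi)\mathrm{Id})$, in dimension $d$. Then $X_1=(1-\xi)^{d/2}e^{\xi G}$, with $G$ gamma distributed with shape $d/2$. Hence $V(s)$ equals $\xi g(s)$ up to an additive constant, where $g$ is the inverse of the cumulative hazard function of $G$. We have
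\[
g'(s)=\int_0^\infty\Big(1+\frac y{g(s)}\Big)^{d/2-1}e^{-y}\dd y\to1,
\]
and differentiating once more gives $g''(s)\sim-(d/2-1)s^{-2}$ for $d\ne2$. So \eqref{so} holds with $\rho=0$, and with $t=\sqrt n/3$,
\[
\hat\mu_n(1)-1=\frac{(d-2)\,\xi^4}{(1-\xi)^3(1+\xi)}\,\frac{U(t)}{t\log^2t}\,(1+o_p(1)).
\]
This is of exact order $n^{-(1-\xi)/2}(\log n)^{\xi(d/2-1)-2}$. The same order applies to the estimated target probability of a ball. For $\xi=0.4$, smoothing turns the rate $n^{-1/2}$ into $n^{-0.3}$, up to logarithms. Only for $d=2$ are the ratios exactly Pareto, as they are in the exponential example of \cite{PSIS}.
\end{example}

\begin{example}[Leave-one-out cross-validation]\label{ex2}
Consider the linear model $y_j\sim N(x_j^\top\theta,1)$ with a normal or flat prior, and let $q$ be the posterior. To leave out observation $j$ one uses the ratio $1/p(y_j\mid\theta)$ and the integrand $h(\theta)=p(y_j\mid\theta)$. Then $\eta=0$, while $I(h)>0$ is the leave-one-out predictive density.

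Let $\xi\in(0,1)$ be the posterior variance of $x_j^\top\theta$, that is, the leverage. The ratio is distributed as $\sqrt{2\pi}\exp\{\xi(G+c)^2/2\}$, where now $G$ is standard normal and $c=|y_j-\E[x_j^\top\theta]|/\sqrt\xi$. For $c=0$ this is a multiple of the ratio in Example \ref{ex1} with $d=1$. For $c>0$, the expansion of Mills' ratio shows that the hazard rate $\nu$ of $|G+c|$ satisfies $\nu(z)=z-c+O(1/z)$ and $\nu'(z)=1+O(z^{-2})$. With $z=z(s)\sim\sqrt{2s}$ the inverse cumulative hazard,
\[
V'(s)=\frac{\xi z}{\nu(z)}\to\xi,\qquad V''(s)=\xi\,\frac{\nu(z)-z\nu'(z)}{\nu(z)^3}\sim-\frac{\xi c}{(2s)^{3/2}} .
\]
Again $\rho=0$. For every observation with leverage $\xi\in(0,1)$, the PSIS estimate of the predictive density therefore converges at the rate $n^{-(1-\xi)/2+o(1)}$, polynomially slower than the unsmoothed estimate.
\end{example}

\section{A data-driven threshold}

We now turn to the estimation of $\mu$ from the ratios, and no longer assume \eqref{so}. This includes cross-validation, where $I(h)=1/\mu$. Theorem \ref{main} shows two sources of error. The term of order $a_n$ comes from the midpoint quantiles and the cap in \eqref{weights}, and the term of order $b_n$ comes from the threshold.

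\subsection{The selection rule}
The first source disappears if the $k$ largest ratios are replaced by the mean of the fitted tail. With the estimator $H_k$ of \cite{Hill}, this gives the estimator of \cite{Peng},
\[
T_k=\frac1n\sum_{i>k}X_{(i)}+\frac kn\,\frac{X_{(k+1)}}{1-H_k},\qquad
H_k=\frac1k\sum_{i=1}^k\log\frac{X_{(i)}}{X_{(k+1)}} .
\]
To deal with the second source, we increase $k$ as long as the Hill plot stays flat. Stopping rules of this type are due to \cite{Lepski} and \cite{DK}, and bands of the width below were analyzed for the tail index by \cite{BT}. Put
\[
\lambda_n=\log\log n,\qquad z_k=\sqrt{\lambda_n/k},
\]
and let $\mathcal K_n$ be the set of powers of two in $[\lambda_n^2,n/4]$.

\begin{enumerate}
\item Call $k\in\mathcal K_n$ \emph{flat} if $\max_{k\le j\le2k}|H_j-H_k|\le7z_k$.
\item Let $\hat k$ be the smallest element of $\mathcal K_n$ that is not flat, or the largest element if all are flat.
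\item Put $\tilde\mu_n=T_{\hat k}$ if $H_{\hat k}<1$ and $X_{(1)}>\sqrt n\,\bar\mu_n(1)$. Otherwise put $\tilde\mu_n=\bar\mu_n(1)$.
\end{enumerate}

The level $\sqrt n\,\bar\mu_n(1)$ in the last step is the truncation point of \cite{Ionides}. We measure the distance from a Pareto tail by
\[
\delta_F(t)=\sup_{t'\ge t}\ \sup_{y\ge1}\frac{|\log U(t'y)-\log U(t')-\xi\log y|}{1+\log y},\qquad t\ge2 .
\]
By Potter's bounds, $\delta_F(t)\to0$ for every $F$ satisfying \eqref{pareto}.

\begin{theorem}\label{oracle}
\begin{itemize}
\item[(i)] If $\E X_1^2<\infty$, then almost surely $\tilde\mu_n=\bar\mu_n(1)$ for all large $n$.
\item[(ii)] Let $F$ possibly vary with $n$, with $\xi$ in a compact set $\Xi\subset(1/2,1)$, and with $\delta_F$ bounded by a fixed function that tends to zero. Let $k^*\in\mathcal K_n$ satisfy $k^*/n\to0$ and
\begin{equation}\label{kstar}
\delta_F\big(n/(2k^*)\big)\le z_{k^*}/6 .
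\end{equation}
Then, for a constant $C$ depending only on $\Xi$, with probability tending to one,
\[
|\tilde\mu_n-\mu|\le C\,\frac{\sqrt{k^*\lambda_n}}{n}\,U\Big(\frac n{k^*}\Big).
\]
\end{itemize}
\end{theorem}

In Examples \ref{ex1} and \ref{ex2} we have $\delta_F(t)=O((\log t)^{-1/2})$, so that $k^*$ can be taken of order $\log n$. For $\xi>1/2$ the error of $\tilde\mu_n$ is then $o_p(a_n)$, which is of smaller order than the errors of both ordinary importance sampling and PSIS.

\subsection{Optimality in the Hall class}
For $\rho<0$ and $D>0$, let $\mathcal H(\xi,\rho,D)$ consist of all $F$ with index $\xi$ and $\delta_F(t)\le Dt^\rho$ for $t\ge2$. This is a quantile version of the class of \cite{HW}. Define
\[
r_n(\xi,\rho)=\Big(\frac{\log\log n}{n}\Big)^{(1-\xi-\rho)/(1-2\rho)} .
\]

\begin{theorem}\label{minimax}
Let $\xi\in(1/2,1)$, $D>0$ and $\rho_-<\rho_+<0$. For an estimator $\check\mu_n$ based on $X_1,\dots,X_n$, put
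\[
\mathcal R(\check\mu_n,c)=\sup_{\rho\in[\rho_-,\rho_+]}\ \sup_{F\in\mathcal H(\xi,\rho,D)}
\PP_F\big(|\check\mu_n/\mu-1|>c\,r_n(\xi,\rho)\big).
\]
There are constants $0<c<C$ such that
\[
\lim_{n\to\infty}\mathcal R(\tilde\mu_n,C)=0,\qquad
\liminf_{n\to\infty}\ \inf_{\check\mu_n}\mathcal R(\check\mu_n,c)\ge\frac12 .
\]
\end{theorem}

The estimator $\tilde\mu_n$ uses none of $\xi$, $\rho$ and $D$. The exponent in $r_n$ is strictly larger than $1-\xi$, and tends to $1/2$ as $\rho\to-\infty$. The lower bound perturbs a Pareto law on about $\log n$ different scales, a device used for the tail index by \cite{CK}.

\section{Conclusion}

We have determined the rate of convergence and the limit distribution of PSIS with estimated parameters, for independent draws and bounded integrands. The default threshold replaces so many ratios that a slight curvature of the Pareto quantile plot eventually outweighs the sampling error. Neither the shape diagnostic nor the reported standard error detects this. For the normalizing constant, the loss can be turned into a gain of optimal order by using the mean of the fitted tail and selecting the threshold from the data.

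These results are asymptotic. They are compatible with the variance reductions reported for PSIS at moderate sample sizes, and the constants in our selection rule have not been tuned for finite samples. Markov chain draws, unbounded integrands, and an adaptive rule for general self-normalized expectations are left for future work.

\section{Proofs}

The letters $c$ and $C$ denote positive constants that may change from line to line, and ``whp'' means with probability tending to one. We use Potter's bounds and Karamata's theorem in their standard forms, see \citet[Appendix B]{dHF}.

\medskip\noindent
\textbf{Proof of Proposition \ref{fit}.}
Since $S-\log(n/k)\to0$ in probability, it suffices to argue conditionally on $S=s$, for an arbitrary deterministic sequence $s=\log(n/k)+o(1)$. We write $R=R_s$, and use $\doteq$ for equality up to $o_p(|A_n|)+O_p(k^{-1/2})$.

\smallskip\emph{Step 1: moments of the exceedances.}
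Taylor's formula gives
\[
\log R(x)=V'(s)x+\int_0^x(x-y)A(e^{s+y})\dd y,
\]
and $V'(s)=\xi_n+o(A_n)$. By Potter's bounds, for every $\epsilon>0$ and large $n$,
\begin{equation}\label{taylor}
\log R(x)=\xi_nx+A_n\psi_n(x),\qquad |\psi_n(x)|\le C_\epsilon e^{\epsilon x},
\end{equation}
where $\psi_n(x)\to\psi(x)=\int_0^x(x-y)e^{\rho y}\dd y$. Since $V'\to\xi$, also
\begin{equation}\label{sandwich}
(\xi-\epsilon)x\le\log R(x)\le(\xi+\epsilon)x .
\end{equation}
For $a<1$ put
\[
J(a)=\E[e^{aE}\psi(E)]=\frac1{(1-a)^2(\kappa-a)} .
\]
The mean value theorem and dominated convergence yield
\begin{equation}\label{moments}
\begin{aligned}
\E\log R(E)&=\xi_n+A_n(J(0)+o(1)),\\
\E R(E)^{\pm1}&=\frac1{1\mp\xi_n}\pm A_n(J(\pm\xi)+o(1)).
\end{aligned}
\end{equation}

\smallskip\emph{Step 2: the profile likelihood on compact sets.}
Let $K_\infty(\tau)=\E\log(1+\tau(e^{\xi E}-1))$, and define $L_\infty$ from $K_\infty$ as $L$ is defined from $K$. For fixed $\tau>0$, the averages $K(\tau)$, $K'(\tau)$ and $K''(\tau)$ have variance $O(1/k)$ by \eqref{sandwich}, and their means converge to the corresponding values for $K_\infty$. All three functions are monotone in $\tau$, so the convergence in probability is locally uniform. Hence $L,L',L''$ converge to $L_\infty,L_\infty',L_\infty''$ in probability, locally uniformly on $(0,\infty)$.

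The variable $e^{\xi E}-1$ has the GPD with shape and scale $\xi$. Under this law, $L_\infty(\tau)$ is the expected log-density of the GPD with shape $K_\infty(\tau)$ and scale $K_\infty(\tau)/\tau$. By the information inequality, $\tau=1$ is the unique maximizer of $L_\infty$. Direct calculation gives
\[
K_\infty(1)=\xi,\qquad K_\infty'(1)=\frac\xi{1+\xi},\qquad K_\infty''(1)=-\frac{2\xi^2}{(1+\xi)(1+2\xi)},
\]
so that
\begin{equation}\label{curv}
L_\infty''(1)=-\frac{\xi^2}{(1+\xi)^2(1+2\xi)} .
\end{equation}
Fix a compact interval $\mathcal N\subset(0,\infty)$ with $1$ in its interior, on which $L_\infty''<0$. Whp, $-C\le L''\le-c$ on $\mathcal N$, and the maximizer $\tilde\tau$ of $L$ on $\mathcal N$ is an interior point. Also $\tilde\tau\to1$ in probability.

\smallskip\emph{Step 3: the rest of the grid.}
We claim that, whp,
\begin{equation}\label{gap}
L(\tau_j)\le L(\tilde\tau)-c\qquad\text{for all }\tau_j\notin\mathcal N .
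\end{equation}
On compact subsets of $(0,\infty)$ this follows from Step 2. By \eqref{sandwich}, the mean $\overline Y$ of the excesses tends to $\xi/(1-\xi)$ in probability. Note that
\[
L_0:=-\log\frac\xi{1-\xi}-1<-\log\xi-\xi-1=L_\infty(1).
\]
Three ranges remain.

If $\tau_j\le0$, then $K(\tau_j)/\tau_j\ge\overline Y$. From \eqref{grid} and $Y_1\ge Y^*$ we have $1+\tau_jY_1\ge1/(12m)$. Concavity gives $\log(1+\tau_jY_i)\ge(Y_i/Y_1)\log(1+\tau_jY_1)$, and so
\[
-K(\tau_j)\le\overline Y\log(12m)/Y_1 .
\]
This is $o_p(1)$, because $Y_1\ge k^{\xi/2}$ whp. Hence $L(\tau_j)\le L_0+o_p(1)$, uniformly over these $j$.

If $0<\tau\le\tau_-$, then $L(\tau)\le-\log(K(\tau_-)/\tau_-)-1$, because $K\ge0$ and $K(\tau)/\tau$ decreases. The limit in probability of this bound tends to $L_0$ as $\tau_-\downarrow0$.

If $\tau\ge\tau_+$, then $K(\tau)\ge\log\tau+k^{-1}\sum_i\log Y_i$, so that
\[
L(\tau)\le-\frac1k\sum_{i=1}^k\log Y_i-\log K(\tau_+)-1 .
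\]
By \eqref{sandwich}, $Y_i\ge\xi(\mathcal E_i-S)/2$, so the first term is at most $C$ whp. Moreover $K_\infty(\tau_+)\to\infty$ as $\tau_+\to\infty$. Choosing $\tau_-$ small and $\tau_+$ large proves \eqref{gap}.

Next, $Y^*\to(4/3)^\xi-1$ and $1/Y_1\to0$ in probability. So whp the grid extends beyond $\mathcal N$ on both sides, its spacings in $\mathcal N$ lie between $ck^{-1/2}$ and $Ck^{-1/2}$, and $\max_j|\tau_j|\le C\sqrt m$. The grid point nearest to $\tilde\tau$ then shows that $\sum_je^{k(L(\tau_j)-L(\tilde\tau))}\ge c$. Therefore, whp,
\begin{equation}\label{close}
|\hat\tau-\tilde\tau|\le C\sum_{\tau_j\in\mathcal N}|\tau_j-\tilde\tau|e^{-ck(\tau_j-\tilde\tau)^2}+Cm^{3/2}e^{-ck}\le Ck^{-1/2}.
\end{equation}

\smallskip\emph{Step 4: the expansions.}
By \eqref{moments},
\[
K(1)\doteq\xi_n+J(0)A_n,\qquad K'(1)\doteq\frac{\xi_n}{1+\xi_n}+J(-\xi)A_n .
\]
Consequently,
\[
L'(1)=1-K'(1)\Big(1+\frac1{K(1)}\Big)
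\doteq\Big(\frac{J(0)}{\xi(1+\xi)}-\frac{1+\xi}\xi J(-\xi)\Big)A_n
=\frac{A_n}{(1+\xi)\kappa(\kappa+\xi)} .
\]
Since $L'(\tilde\tau)=0$, the mean value theorem, \eqref{curv} and \eqref{close} give $\hat\tau\doteq1+c_\tau A_n$. Then
\[
\hat\xi\doteq K(\hat\tau)\doteq\xi_n+\Big(J(0)+\frac{\xi c_\tau}{1+\xi}\Big)A_n=\xi_n+c_\xi A_n,
\]
and
\[
1+\frac{\hat\sigma}{1-\hat\xi}\doteq\frac1{1-\xi_n}+\frac{c_\xi-\xi(1-\xi)c_\tau}{(1-\xi)^2}A_n .
\]
We subtract $\E R(E)$, as given in \eqref{moments}. The resulting coefficient of $A_n$ is
\[
\frac1{(1-\xi)^2}\Big(\frac1\kappa+\frac{\xi(1+2\xi)}{\kappa(\kappa+\xi)}-\frac1{\kappa-\xi}\Big)
=\frac{2\xi^2(\kappa-1-\xi)}{(1-\xi)^2\kappa(\kappa^2-\xi^2)}=\beta .
\]
This proves \eqref{meanfit}. \qed

\medskip
The following lemma controls the contribution of the ratios below the threshold. Put
\[
M=u\,\E[R_S(E)\mid S],\qquad B_k=\frac1n\sum_{i>k}X_{(i)}+\frac knM-\mu .
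\]

\begin{lemma}\label{bulk}
Let $k\to\infty$ and $k/n\to0$, and let $F$ possibly vary with $n$. Suppose that for fixed $C_0$, $t_0$ and $1/2<\gamma_1\le\gamma_2<1$,
\begin{equation}\label{potter}
C_0^{-1}y^{\gamma_1}\le U(ty)/U(t)\le C_0y^{\gamma_2},\qquad t\ge t_0,\ y\ge1 .
\end{equation}
Then $B_k=O_p(\sqrt k\,U(n/k)/n)$.
\end{lemma}

\noindent\textbf{Proof.}
We have $\mu=\int_0^u\overline F(x)\dd x+e^{-S}(M-u)$. With $\mathbb F_n$ the empirical distribution function, this gives
\[
B_k=\int_0^u(F-\mathbb F_n)(x)\dd x+\Big(\frac kn-e^{-S}\Big)(M-u).
\]
Let $t=2n/k$. Whp, $u\le U(t)\le CU(n/k)$ and $M\le Cu$, so the second term has the required order.

Set $U(t')=0$ for $t'\le1$. By \eqref{potter} and monotonicity, $U(t')\le CU(t)(t'/t)^{\gamma_1}$ for all $0<t'\le t$. Also $\overline F(x)\le1/t'$ for $x\ge U(t')$. Hence
\begin{align*}
\E\int_0^{U(t)}|F-\mathbb F_n|\dd x&\le n^{-1/2}\int_0^{U(t)}\overline F^{1/2}\dd x\\
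&\le n^{-1/2}\sum_{j\ge0}U(2^{-j}t)(2^{-j-1}t)^{-1/2}\le\frac{CU(t)}{\sqrt{nt}},
\end{align*}
which bounds the first term. \qed

\medskip\noindent
\textbf{Proof of Theorem \ref{main}.}
Let $e_n$ be $|b_n|+n^{-1/2}$, $|b_n|+n^{-1/2+\epsilon}$ or $|b_n|+a_n$, according as $\xi<1/2$, $\xi=1/2$ or $\xi>1/2$. We have $u/U(n/k)\to1$ in probability. By regular variation and Potter's bounds,
\begin{equation}\label{small}
\sqrt k\,U(n/k)=o(ne_n).
\end{equation}
More precisely, the left side is $o(U(n))$ if $\xi>1/2$. If $\xi\le1/2$, then also $U(n)=o(ne_n)$. Recall that $\omega_n=X_{(1)}/U(n)$ converges in distribution to $E^{-\xi}$.

\smallskip\emph{Step 1: the sum of the smoothed weights.}
Put $v=u\hat\sigma k^{\hat\xi}/\hat\xi$ and $u'=u(1-\hat\sigma/\hat\xi)$. Then $u'=o_p(u)$ and
\[
\widetilde W_i=u'+v(i-\half)^{-\hat\xi}.
\]
The convergence in \eqref{zeta} is locally uniform in $\xi\in(0,1)$. Together with \eqref{meanfit} and \eqref{small}, this gives
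\begin{align}
\sum_{i\le k}W_i&=ku\Big(1+\frac{\hat\sigma}{1-\hat\xi}\Big)+v\big(\zeta(\xi,\half)+o_p(1)\big)-\Gamma\nonumber\\
&=kM+n\beta b_n+v\big(\zeta(\xi,\half)+o_p(1)\big)-\Gamma+o_p(ne_n).\label{sumW}
\end{align}
Here $\Gamma$ is the amount removed by the cap,
\[
\Gamma=v\sum_{i\le k}\big((i-\half)^{-\hat\xi}-\omega\big)_+,\qquad \omega=\frac{X_{(1)}-u'}v .
\]
Since $x\mapsto(x^{-\hat\xi}-\omega)_+$ is convex, whp
\begin{equation}\label{cap}
\Gamma\le v\int_0^\infty(x^{-\hat\xi}-\omega)_+\dd x=\frac{v\,\hat\xi}{1-\hat\xi}\,\omega^{1-1/\hat\xi}.
\end{equation}
We split the sequence of sample sizes into two parts, and treat them separately.

\emph{Case A: $|A_n|\le k^{-(1-\xi)/2}$.} We have $\log n-S=\log k+o_p(1)$. By \eqref{taylor} with $\epsilon<(1-\xi)/2$, it follows that $\log(U(n)/u)=\xi_n\log k+o_p(1)$. By Proposition \ref{fit}, $(\hat\xi-\xi_n)\log k=o_p(1)$. Thus $v/U(n)\to1$ and $\omega-\omega_n\to0$ in probability. The number of nonzero terms in $\Gamma$ is then $O_p(1)$, and
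\begin{equation}\label{caseA}
\frac{\Gamma}{U(n)}=\sum_{i\ge1}\big((i-\half)^{-\xi}-\omega_n\big)_++o_p(1).
\end{equation}

\emph{Case B: $|A_n|>k^{-(1-\xi)/2}$.} Each of $v$, $X_{(1)}$ and $U(n)$ equals $uk^{\xi+o_p(1)}$. So $\omega=k^{o_p(1)}$, and $\Gamma\le uk^{\xi+o_p(1)}$ by \eqref{cap}. Since $n|b_n|\ge U(n/k)k^{(1+\xi)/2}$, we get
\begin{equation}\label{caseB}
v+\Gamma+X_{(1)}+U(n)=o_p(n|b_n|).
\end{equation}

In both cases $v+\Gamma=O_p(U(n))+o_p(n|b_n|)$.

\smallskip\emph{Step 2: the total change of the weights.}
We show that
\begin{equation}\label{L1}
\Delta:=\sum_{i\le k}|W_i-X_{(i)}|=O_p(ne_n).
\end{equation}
Let $\mathcal W$ be the $L^1$ distance between quantile functions, which equals the $L^1$ distance between distribution functions. Consider four laws: the empirical law $P_1$ of $(W_i/u)_{i\le k}$, the fitted law $P_2$ of $1+\hat\sigma(e^{\hat\xi E}-1)/\hat\xi$, the conditional law $P_3$ of $R_S(E)$ given $S$, and the empirical law $P_4$ of $(X_{(i)}/u)_{i\le k}$. Both sequences are nonincreasing, so $\Delta=ku\,\mathcal W(P_1,P_4)$.

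First,
\[
ku\,\mathcal W(P_1,P_2)\le\Gamma+v\sum_{i\ge1}\int_{i-1}^i\big|x^{-\hat\xi}-(i-\half)^{-\hat\xi}\big|\dd x=\Gamma+O_p(v).
\]
Second, we compare both $P_2$ and $P_3$ with the law of $e^{\xi_nE}$. By Proposition \ref{fit}, \eqref{taylor} and \eqref{sandwich}, $\mathcal W(P_2,P_3)=O_p(|A_n|+k^{-1/2})$. So $ku\,\mathcal W(P_2,P_3)=O_p(ne_n)$ by \eqref{small}.

Third, a binomial proportion with $k$ trials and mean $p$ has mean absolute deviation at most $\min\{2p,\sqrt{p/k}\}$. On the event $ke^S\le2n$, which holds whp, this gives
\begin{equation}\label{W34}
\E[ku\,\mathcal W(P_3,P_4)\mid S]\le\int_u^\infty\min\big\{4n\overline F(x),(2n\overline F(x))^{1/2}\big\}\dd x .
\end{equation}
If $\xi<1/2$, then $\overline F^{1/2}$ is integrable, and the right side is $o_p(\sqrt n)$. Otherwise we split the integral at $U(n)$ and apply Karamata's theorem. The right side is then at most $n^{1/2+o(1)}$ for $\xi=1/2$, and $O(U(n))$ for $\xi>1/2$. This proves \eqref{L1}.

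\smallskip\emph{Step 3: the case $h=1$.}
Let $\xi\le1/2$. By \eqref{W34},
\[
\Big|\sum_{i\le k}X_{(i)}-kM\Big|\le ku\,\mathcal W(P_3,P_4)=o_p(ne_n),
\]
and also $v+\Gamma=o_p(ne_n)$. So \eqref{sumW} yields
\begin{equation}\label{one1}
\hat\mu_n(1)=\bar\mu_n(1)+\beta b_n+o_p(e_n).
\end{equation}
Let $\xi>1/2$. Lemma \ref{bulk} and \eqref{small} give $B_k=o_p(e_n)$. From \eqref{sumW}, using \eqref{caseA} in Case A and \eqref{caseB} in Case B, we obtain
\begin{equation}\label{one2}
\hat\mu_n(1)=\mu+\beta b_n+a_nZ_n'+o_p(e_n),
\end{equation}
where $Z_n'=\zeta(\xi,\half)-\sum_{i\ge1}((i-\half)^{-\xi}-\omega_n)_+$.

\smallskip\emph{Step 4: general $h$.}
Write
\[
h_i=\E\eta+f(X_{(i)})+N_i,\qquad f(x)=\E[h(\theta_1)\mid X_1=x]-\E\eta .
\]
The function $f$ is bounded and tends to zero at infinity. Given the ratios, the $N_i$ are independent, centred and uniformly bounded. By \eqref{L1},
\begin{equation}\label{fpart}
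\sum_i(W_i-X_{(i)})f(X_{(i)})=o_p(ne_n).
\end{equation}
Since $|W_i-X_{(i)}|\le X_{(1)}$, the conditional variance of $\sum_i(W_i-X_{(i)})N_i$ is at most $CX_{(1)}\Delta$. Therefore
\begin{equation}\label{Npart}
\sum_i(W_i-X_{(i)})N_i=o_p(ne_n)\qquad\text{whenever }X_{(1)}=o_p(ne_n).
\end{equation}
This applies for $\xi\le1/2$, and part (i) follows from \eqref{one1}, \eqref{fpart} and \eqref{Npart}.

Now let $\xi>1/2$. Karamata's theorem and $f(x)\to0$ give
\begin{align*}
n\,\E[X_1^2f(X_1)^2;X_1\le U(n)]&=o(U(n)^2),\\
n\,\E[X_1|f(X_1)|;X_1>U(n)]&=o(U(n)).
\end{align*}
By the inequalities of Chebyshev and Markov, and by \eqref{fpart},
\begin{equation}\label{fpart2}
\frac1n\sum_iW_if(X_{(i)})=\E[X_1f(X_1)]+o_p(e_n)=\mu(h)-\mu\,\E\eta+o_p(e_n).
\end{equation}
Put $Z_n''=\sum_{i\le k}\min\{(i-\half)^{-\xi},\omega_n\}N_i$, which is $O_p(1)$. We claim that
\begin{equation}\label{Npart2}
\sum_iW_iN_i=U(n)Z_n''+o_p(ne_n).
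\end{equation}
In Case B this follows from \eqref{caseB} and \eqref{Npart}, because $\sum_iX_i^2=O_p(U(n)^2)$ and hence $\sum_iX_{(i)}N_i=O_p(U(n))$. In Case A, the conditional variance of $\sum_iW_iN_i-U(n)Z_n''$ is at most a constant times
\[
\sum_{i>k}X_{(i)}^2+k(u')^2+\sum_{i\ge1}\big(v(i-\half)^{-\hat\xi}-U(n)(i-\half)^{-\xi}\big)^2 .
\]
Whp the first sum only contains ratios up to $U(2n/k)$. By Karamata's theorem, the first two terms are thus $O_p(kU(n/k)^2)=o_p(U(n)^2)$. The last term is $o_p(U(n)^2)$ as well, since $v/U(n)\to1$ and $\gamma\mapsto((i-\half)^{-\gamma})_{i\ge1}$ is continuous from $(1/2,1)$ to $\ell^2$. This proves \eqref{Npart2}.

By \eqref{one2}, \eqref{fpart2} and \eqref{Npart2}, the expansion in (ii) holds with $Z_n=Z_n'\,\E\eta+Z_n''+o_p(1)$. For fixed $j$ we have $X_{(j)}\to\infty$. By \eqref{hcond}, the vector $(\omega_n,N_1,\dots,N_j)$ therefore converges in distribution to $(E^{-\xi},\eta_1-\E\eta,\dots,\eta_j-\E\eta)$. The terms with $i>j$, both in $Z_n''$ and in the series in \eqref{limit}, have total variance at most $C\sum_{i>j}(i-\half)^{-2\xi}$. This tends to zero as $j\to\infty$, so $Z_n$ converges in distribution to \eqref{limit}. \qed

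\medskip\noindent
\textbf{Proof of Corollary \ref{cor}.}
Put $\alpha_0=\min(1/2,1-\xi)$. The assumption on $\rho$ gives $\xi+\rho>0$ and $(1-\xi-\rho)/2<\alpha_0$. Hence $\beta\ne0$, and $|b_n|\ge n^{-\alpha_0+2c}$ for some $c>0$ and all large $n$. The two limits follow from Theorem \ref{main} and \eqref{sn}.

All moments of $X_1$ of order less than $1/\xi$ are finite. The Marcinkiewicz--Zygmund law of large numbers thus shows that $\bar I_n(h)-I(h)$ and $n^{-1}(\sum_iX_i^2)^{1/2}$ are $O_p(n^{-\alpha_0+c})$. This gives the statement on the ratio of the errors. Together with \eqref{L1} it also gives
\[
\sum_iW_i^2\le2\sum_iX_i^2+2X_{(1)}\Delta=o_p(n^2b_n^2).
\]
So $\hat s_n=o_p(|b_n|)$, and the coverage tends to zero. Finally, $\hat\xi\to\xi$ in probability by Proposition \ref{fit}. \qed

\medskip\noindent
\textbf{Proof of Theorem \ref{oracle}.}
If $\E X_1^2<\infty$, then $X_{(1)}/\sqrt n\to0$ and $\bar\mu_n(1)\to\mu>0$ almost surely. This proves (i).

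In (ii), the assumptions imply \eqref{potter}, with $C_0,\gamma_1,\gamma_2$ depending only on $\Xi$. Note that $z_k\le\lambda_n^{-1/2}\to0$ for all $k\in\mathcal K_n$.

\smallskip\emph{Step 1: the rule does not stop early.}
The maximal form of Bernstein's inequality for exponential variables states that
\[
\PP\Big(\max_{j\le N}\Big|\sum_{i\le j}(E_i-1)\Big|>x\Big)\le2\exp\Big(-\frac{x^2}{2(N+x)}\Big).
\]
For $N=2k$ and $x=3kz_k$, the right side is at most $2(\log n)^{-2}$ when $n$ is large. The set $\mathcal K_n$ has at most $\log_2n$ elements. So whp the means $\overline E_j=j^{-1}\sum_{i\le j}E_i$ satisfy $|\overline E_j-1|\le3z_k$ for all $k\in\mathcal K_n$ and $k\le j\le2k$.

By \eqref{renyi}, $\sum_{i\le j}(\mathcal E_i-\mathcal E_{j+1})=j\overline E_j$, and therefore
\[
|H_j-\xi\overline E_j|\le\delta_F(e^{\mathcal E_{j+1}})(1+\overline E_j).
\]
Whp, $e^{\mathcal E_{j+1}}\ge n/(2k^*)$ for all $j\le k^*$. Using \eqref{kstar}, we conclude that whp
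\begin{equation}\label{hill}
|H_j-\xi|\le\tfrac72z_k\qquad\text{for }k\in\mathcal K_n,\ k\le j\le\min(2k,k^*).
\end{equation}
On this event all elements of $\mathcal K_n$ below $k^*$ are flat, so $\hat k\ge k^*$.

\smallskip\emph{Step 2: the error at $k^*$.}
Take $k=k^*$ in the definitions of $u$, $M$ and $B_k$. By \eqref{kstar} and the definition of $\delta_F$, whp $|M/u-(1-\xi)^{-1}|\le Cz_{k^*}$. Now
\[
T_{k^*}-\mu=B_{k^*}+\frac{k^*u}n\Big(\frac1{1-H_{k^*}}-\frac Mu\Big).
\]
By \eqref{hill}, Lemma \ref{bulk} and $\lambda_n\to\infty$, whp
\begin{equation}\label{atk}
|T_{k^*}-\mu|\le Ck^*z_{k^*}U(n/k^*)/n .
\end{equation}

\smallskip\emph{Step 3: from $k^*$ to $\hat k$.}
This step is deterministic on the event \eqref{hill}. Every $k\in\mathcal K_n$ with $k^*\le k<\hat k$ is flat, and the $z_k$ decrease geometrically. So $|H_k-\xi|\le28z_{k^*}$ for all $k\in\mathcal K_n\cap[k^*,\hat k]$. For large $n$, these $H_k$ lie in a fixed compact subset of $(1/2,1)$.

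Fix $k\in\mathcal K_n\cap[k^*,\hat k)$. We sum the identity $\log(X_{(i)}/X_{(i+1)})=H_i-H_{i-1}+H_{i-1}/i$ and use flatness. Uniformly in $k\le j\le2k$, this gives
\[
\log\frac{X_{(k+1)}}{X_{(j+1)}}=H_j-H_k+\sum_{i=k+1}^j\frac{H_{i-1}}i=H_k\log\frac jk+O(z_k).
\]
Thus $X_{(j+1)}=X_{(k+1)}(k/j)^{H_k}(1+O(z_k))$, and
\begin{align*}
n(T_k-T_{2k})&=\sum_{j=k}^{2k-1}X_{(j+1)}+\frac{kX_{(k+1)}}{1-H_k}-\frac{2kX_{(2k+1)}}{1-H_{2k}}\\
&=kX_{(k+1)}\Big(\frac{2^{1-H_k}-1}{1-H_k}+\frac1{1-H_k}-\frac{2^{1-H_k}}{1-H_k}+O(z_k)\Big).
\end{align*}
The leading terms cancel, so $n|T_k-T_{2k}|\le Cw_k$ with $w_k=kz_kX_{(k+1)}$. Moreover,
\[
w_{2k}/w_k=2^{1/2-H_k}(1+O(z_k))\le1-c .
\]
Summing the geometric series gives $n|T_{\hat k}-T_{k^*}|\le Cw_{k^*}$. Since $X_{(k^*+1)}\le CU(n/k^*)$ whp, the bound \eqref{atk} also holds for $T_{\hat k}$.

\smallskip\emph{Step 4: the estimator equals $T_{\hat k}$.}
We have seen that $H_{\hat k}<1$ whp. By \eqref{potter}, $\mu\le CU(t_0)$, so $\bar\mu_n(1)=O_p(U(t_0))$. Choose $\epsilon>0$ with $(1-\epsilon)\gamma_1>1/2$. Whp,
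\[
X_{(1)}\ge U(n^{1-\epsilon})\ge C_0^{-1}U(t_0)(n^{1-\epsilon}/t_0)^{\gamma_1}>\sqrt n\,\bar\mu_n(1).
\]
Hence $\tilde\mu_n=T_{\hat k}$ whp. \qed

\medskip\noindent
\textbf{Proof of Theorem \ref{minimax}.}
\emph{Upper bound.}
Take arbitrary sequences $\rho\in[\rho_-,\rho_+]$ and $F\in\mathcal H(\xi,\rho,D)$. Let $k^*$ be the largest power of two with $D(2k^*/n)^{-\rho}\le z_{k^*}/6$. Then $k^*/n$ is of exact order $(\lambda_n/n)^{1/(1-2\rho)}$, uniformly in $\rho$, so Theorem \ref{oracle}(ii) applies.

For $j\ge1$ we have $\log U(2^{j+1})-\log U(2^j)\le\xi\log2+2D2^{j\rho_+}$, and $U(2)\le2\mu$. Hence $U(t)\le C\mu t^\xi$ for $t\ge2$. So whp
\[
|\tilde\mu_n/\mu-1|\le C(\lambda_n/n)^{1/2}(k^*/n)^{1/2-\xi}\le Cr_n(\xi,\rho).
\]

\emph{Lower bound.}
Let $p_1,\dots,p_N$ be the powers of $1/2$ which can be written as $p_j=(\lambda_n/n)^{1/(1-2\rho_j)}$ with $\rho_j\in[\rho_-,\rho_+]$. Their number satisfies $N\ge c\log n$. Put
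\[
a=\min(1,2^{\rho_-}D),\qquad \epsilon_j=ap_j^{-\rho_j},\qquad \varphi=1_{(1/2,3/4]}-1_{(3/4,1]} .
\]
Let $F_0$ be the law of $Q^{-\xi}$ for $Q$ uniform on $(0,1)$. Let $F_j$ be the law of $Q^{-\xi}$ when $Q$ has density $1+\epsilon_j\varphi(x/p_j)$ on $(0,1)$.

The Pareto law $F_0$ belongs to every class $\mathcal H(\xi,\rho,D)$. Under the $j$th alternative, the distribution function of $Q$ is the identity outside $(p_j/2,p_j)$, and differs from it by at most $\epsilon_jp_j/4$ inside. So $|\log U(t)-\xi\log t|$ is at most $\epsilon_j/2$, and it vanishes for $t\ge2/p_j$. Therefore
\[
\delta_{F_j}(t)\le\epsilon_j1\{t<2/p_j\}\le Dt^{\rho_j},
\]
that is, $F_j\in\mathcal H(\xi,\rho_j,D)$. The means $\mu_j$ of these laws are uniformly bounded, and
\[
\mu_j-\mu_0=\epsilon_jp_j^{1-\xi}\int_0^1\varphi(x)x^{-\xi}\dd x=c_1r_n(\xi,\rho_j)
\]
with a constant $c_1>0$.

Let $\PP_j$ be the law of the sample under $F_j$, and $\Lambda_j=\mathrm d\PP_j/\mathrm d\PP_0$. The perturbations have disjoint supports and integrate to zero. Hence $\E_0[\Lambda_i\Lambda_j]=1$ for $i\ne j$, while
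\[
\E_0\Lambda_j^2=(1+\epsilon_j^2p_j/2)^n\le e^{\lambda_n/2}=\sqrt{\log n}.
\]
The mixture $\overline\PP=N^{-1}\sum_{j=1}^N\PP_j$ thus has chi-square divergence at most $\sqrt{\log n}/N\to0$ from $\PP_0$. So their total variation distance tends to zero.

Given an estimator $\check\mu_n$, consider the event $\Omega=\{|\check\mu_n-\mu_0|\le c_1r_n(\xi,\rho_-)/3\}$. Since $\xi>1/2$, the rate $r_n(\xi,\rho)$ increases with $\rho$. On $\Omega$ we therefore have $|\check\mu_n-\mu_j|>c_1r_n(\xi,\rho_j)/3$ for every $j\ge1$. As the means are bounded, it follows for a sufficiently small $c>0$ that
\[
\mathcal R(\check\mu_n,c)\ge\max\{1-\PP_0(\Omega),\overline\PP(\Omega)\}\ge\half-o(1),
\]
uniformly in $\check\mu_n$. \qed

\end{document}
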